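\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{obs}[theo]{Observation}
\newtheorem{exams}[theo]{Examples}

\newcommand\Alg{\operatorname{\bf Alg}}
\newcommand\Met{\operatorname{\bf Met}}
\newcommand\In{\operatorname{In}}
\newcommand\out{\operatorname{out}}
\newcommand\nxt{\operatorname{next}}
\newcommand\init{\operatorname{init}}
\newcommand\ck{\mathcal K}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\eps{\varepsilon}


\begin{document}
\title[Finitely based discrete theories]{Finitely based discrete theories of Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
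We determine which varieties of Banach spaces with multilinear operations have a discrete theory, and show that these are ordinary equational classes with one operation of countable arity. For unital Banach $*$-algebras, discreteness is equivalent to the $C^*$-identity. The main result solves the finite basis problem for unital discrete varieties. Such a variety is given by finitely many finitary operations and equations, together with two fixed equations for the series $\sum 2^{-n-1}x_n$, if and only if it is definable with a bounded number of variables and its set of laws is hyperarithmetical. For instance, unital JB-algebras are finitely based, and unital $C^*$-algebras with an action of a finitely generated group are finitely based exactly when the word problem of the group is hyperarithmetical.
\end{abstract}
\maketitle

\section{Introduction}
In universal algebra over metric spaces \cite{MPP}, the metric can enter a theory in two places: in the arities and in the equations. Rosick\'y \cite{R} singled out the discrete theories, whose operations do not need it, and proved that they correspond to monads preserving surjections. Their equations still speak about distances, and usually there are infinitely many of them. So one may ask when the metric can be removed from the equations too, and when finitely many equations then suffice.

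For the structures of functional analysis, this question is older than quantitative algebra. Unit balls of Banach spaces are monadic over metric spaces \cite{R1} but not over sets \cite{PuR}, while unit balls of $C^*$-algebras are monadic over sets \cite{VO}. Generating operations were found by Isbell \cite{I} in the commutative case and by Pelletier and Rosick\'y \cite{PR} in general. Marra and Reggio \cite{MR} gave a finite basis in the commutative case, with one operation of countable arity. Recently, Abbadini, Marra and Spada \cite{AMS} did the same for metrically complete lattice-ordered groups. Each of these bases is made for one particular theory.

We consider all varieties, in the sense of Dixon \cite{D}, of Banach spaces with finitely many multilinear operations. Such a variety is discrete iff doubling extends from the ball of radius $\frac12$ to an operation on the unit ball (\ref{discrete}). For unital Banach $*$-algebras, this happens precisely for varieties of $C^*$-algebras (\ref{cstar}). Every discrete variety is an ordinary equational class (\ref{equational}). Our main result (\ref{main}) is the following.

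\medskip
\emph{A unital discrete variety is finitely based if and only if it is definable with a bounded number of variables and its set of laws is hyperarithmetical.}
\medskip

We take finiteness in a strict sense, because one infinite term can hide infinitely many equations. The only infinitary operation is Isbell's series, and it occurs only in two equations, which are the same for all theories. The bases produced by the proof are long, and they do not replace explicit ones like that of \cite{MR}. The groups of \cite{AMS}, having no linear structure, are outside our scope.

The first condition is the one in Birkhoff's finite basis theorem for finite algebras \cite{Bi}. In place of the second, the theorems of Kleene \cite{K} and Higman \cite{H} would suggest recursive enumerability. Those theorems allow hidden structure, while our auxiliary operations are uniquely determined and leave the category of algebras unchanged. Even so, finite bases reach far beyond the recursively enumerable theories. The closest precedent we know is the theorem of Grzegorczyk, Mostowski and Ryll-Nardzewski \cite{GMR} that the functions on $\N$ determined by finite systems of functional equations are the hyperarithmetical ones.

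\section{Background on varieties of Banach algebras}
Let $\Omega$ be a finite finitary signature. A \textit{Banach $\Omega$-algebra} is a real Banach space with an $n$-linear operation of norm $\leq1$ for every $n$-ary symbol of $\Omega$; constants have norm $\leq1$. Homomorphisms are linear contractions preserving these operations, and products are $\ell^\infty$-products.

A \textit{polynomial} is a real linear combination of $\Omega$-terms. It is \textit{rational}, or \textit{dyadic}, if its coefficients are. An algebra satisfies the \textit{law} $\|p\|\leq\eps$ if this inequality holds for all arguments from its closed unit ball. A \textit{variety} $\ck$ is a class defined by laws. It is closed under products and closed subalgebras. We write $\|p\|_\ck$ for the least $\eps$ such that $\ck$ satisfies $\|p\|\leq\eps$, and we record the laws of $\ck$ by the countable set
$$
L(\ck)=\{(p,q)\mid p \text{ is a rational polynomial},\ q\in\mathbb Q,\ \|p\|_\ck<q\}.
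$$
We say that $\ck$ is \textit{definable with $k$ variables} if it is defined by laws in $x_1,\dots,x_k$. It is \textit{unital} if $\Omega$ contains a constant $1$ and a binary symbol $\cdot$ such that $1\cdot x=x$ holds in $\ck$. Associativity is not required.

Let $\Met$ be the category of metric spaces, with distance $\infty$ allowed, and nonexpanding maps. The unit ball functor $U:\ck\to\Met$ has a left adjoint $F$. The algebra $FX$ is the separated completion of the polynomials in variables from $X$ under the seminorm $\sup\|p(a)\|$, where $a$ runs over nonexpanding maps $X\to UA$ with $A\in\ck$. It lies in $\ck$, being a closed subalgebra of a product of such $A$.

Elements of $UFX$ are the \textit{operations of arity $X$}. By the Yoneda lemma, they are the natural families of maps $\Met(X,UA)\to UA$. Each of them is a uniform limit of polynomials. In particular, an operation of finite discrete arity is uniformly continuous, with a modulus independent of $A$.

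A subset of $\N$ is \textit{hyperarithmetical} if both it and its complement are $\Pi^1_1$. Finite objects are identified with their numerical codes. We will use three standard facts (see \cite[Chapters 3 and 4]{Mo}).
\begin{enumerate}
\item[(H1)] If $H$ is hyperarithmetical, there are uniformly recursive nonempty trees $T_n,T'_n\subseteq\N^{<\omega}$ such that $n\in H$ iff $T_n$ has no infinite branch iff $T'_n$ has one.
\item[(H2)] A set which is arithmetical in a hyperarithmetical set is hyperarithmetical.
\item[(H3)] If $P\subseteq\N\times\N$ is $\Pi^1_1$ and for every $j$ there is $l$ with $P(j,l)$, then there is a hyperarithmetical function $\mu$ with $P(j,\mu(j))$ for all $j$.
\end{enumerate}

\section{Discrete theories}
Let $X_0$ denote the discrete space on the points of $X$. The next definition is that of \cite{R}. The monad $UF$ need not be enriched, but the definition does not involve the enrichment.

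\begin{defi}
A variety $\ck$ is \textit{discrete} if $UFX_0\to UFX$ is surjective for every countable metric space $X$. A \textit{doubling} is a unary operation $\tau\in UF1$ such that $\tau(a/2)=a$ for all $A\in\ck$ and $a\in UA$.
\end{defi}

Truncated doubling is one of the generators in \cite{I} and \cite{PR}.

\begin{theo}\label{discrete}
The following conditions are equivalent for a variety $\ck$:
\begin{enumerate}
\item $\ck$ is discrete,
\item $\ck$ has a doubling,
\item every homomorphism $f:A\to B$ in $\ck$ has a closed image and satisfies $f(UA)=f(A)\cap UB$, and
\item $UF$ preserves surjections.
\end{enumerate}
\end{theo}
\begin{proof}
(1)$\to$(2). Let $X$ consist of two points $x,y$ at distance $1$. Then $x-y\in UFX$, so it is the restriction of some $t\in UFX_0$. Put $\tau(x)=t(x,-x)$. For $a\in UA$ the points $\pm a/2$ have distance $\leq1$, hence $\tau(a/2)=a$.

(2)$\to$(3). Let $b=f(a)\in UB$ and $\|a\|\leq2^n$. Then $f$ sends $\tau^n(2^{-n}a)\in UA$ to $\tau^n(2^{-n}b)=b$. Thus every element of $f(A)$ has a preimage of the same norm. Absolutely convergent series in $f(A)$ therefore lift to $A$, and $f(A)$ is complete.

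(3)$\to$(4). If $g$ is surjective then $Fg$ has a dense image.

(4)$\to$(1) is clear.
\end{proof}

\begin{rem}\label{iso}
By (3), the map $A/\ker f\to B$ is an isometry. In particular, monomorphisms of a discrete variety are isometries. So the two kinds of subalgebras distinguished in the Birkhoff theorems of \cite[Section 5]{R} coincide here.
\end{rem}

Unital complex Banach $*$-algebras, with $\|1\|\leq1$ and an isometric involution, form a variety in the signature $\{1,\cdot,i,*\}$, where $i$ is a unary symbol.

\begin{theo}\label{cstar}
A variety of unital complex Banach $*$-algebras is discrete if and only if all its members are $C^*$-algebras.
\end{theo}
\begin{proof}
I. On $C^*$-algebras, $\tau(x)=2x\,f(x^*x)$ with $f(t)=\max(1,4t)^{-1/2}$ is a uniform limit of polynomials, and it is a doubling.

II. Let $\tau$ be a doubling of $\ck$. There are $p_n\in\C[z]$ such that $p_n(y)\to\tau(y)$ uniformly for self-adjoint $y$ in the unit balls of members of $\ck$.

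Put $\eps=\frac1{10}$ and choose $p_n=\alpha+\beta z+z^2r(z)$ within $\eps$ of $\tau$. Let $C>0$ bound the sum of the absolute values of the coefficients of $r$. Suppose that $y=y^*$, $\|y\|=1$ and $C\|y^2\|\leq\eps$. Then $\tau(0)=0$ gives $|\alpha|\leq\eps$, the equality $\tau(y/2)=y$ gives $|1-\beta/2|\leq3\eps$, and $\|\tau(y)\|\leq1$ gives $|\beta|\leq1+3\eps$. This is impossible. Hence $\|y^2\|\geq c\|y\|^2$ for all self-adjoint $y$, where $c=\eps/C$. By iteration, the spectral radius of $y$ is at least $c\|y\|$.

Let $A\in\ck$ be nonzero and let $B$ be the closed subalgebra generated by some $a=a^*\in A$. It is commutative. Suppose that a character $\psi$ of $B$ is not real on self-adjoint elements. Then it maps them onto $\C$. So it maps those of norm $<1$ onto an open convex set $W$, which contains $0$ and $\frac34$. The $p_n$ converge uniformly on $W$ to a holomorphic function $g$ with $|g|\leq1$ and $g(z/2)=z$. Thus $g(z)=2z$ on $W$, which fails at $\frac34$.

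Hence all characters of $B$ are $*$-homomorphisms to $\C\cong\C1\in\ck$. The Gelfand transform is thus a homomorphism from $B$ to a power of $\C$. Its kernel is closed under $*$ and contains no nonzero self-adjoint element, so it is zero. By \ref{iso}, the transform is an isometry, and $\|e^{ita}\|=1$ for all real $t$.

The Vidav--Palmer theorem \cite[\S38]{BD} says that a unital complex Banach algebra in which every element is $a+ib$, with $\|e^{ita}\|=\|e^{itb}\|=1$ for all real $t$, is a $C^*$-algebra under $a+ib\mapsto a-ib$. So $A$ is a $C^*$-algebra.
\end{proof}

\section{Ball theories}
We now pass to ordinary equations. Consider a constant $0$, unary symbols $-$ and $\tau$, a binary symbol $m$ and a symbol $\delta$ of arity $\omega$. Write $hx=m(0,x)$ and take the equations
\begin{enumerate}
\item[(B1)] $m(x,x)=x$, \ $m(x,y)=m(y,x)$,\\ $m(m(x,y),m(z,w))=m(m(x,z),m(y,w))$,
\item[(B2)] $m(x,-x)=0$,
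\item[(B3)] $\tau(hx)=x$,
\item[(D1)] $\delta(x_0,x_1,\dots)=m(x_0,\delta(x_1,x_2,\dots))$,
\item[(D2)] $\delta(hx_0,hx_1,\dots)=h\delta(x_0,x_1,\dots)$.
\end{enumerate}

\begin{defi}
A \textit{ball theory} $(\Sigma,E)$ consists of a finitary signature $\Sigma$ containing $0,-,m,\tau$ and a set $E$ of equations between $\Sigma$-terms. Its \textit{algebras} are the $\Sigma\cup\{\delta\}$-algebras in sets satisfying $E$ and the equations above. They form a category $\Alg(\Sigma,E)$. The theory is \textit{finite} if $\Sigma$ and $E$ are finite.
\end{defi}

The following lemma combines familiar arguments from \cite{PuR}, \cite{ES} and \cite{MR}.

\begin{lemma}\label{ball}
Every algebra $A$ of a ball theory lies between the open and the closed unit ball of a Banach space $\hat A$, in such a way that $0$ and $-$ have their usual meaning and
$$
m(a,b)=\frac{a+b}2,\qquad \delta(a_0,a_1,\dots)=\sum_n2^{-n-1}a_n.
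$$
A map preserving $0$ and $m$ from $A$ to the unit ball of a Banach space extends uniquely to a linear contraction on $\hat A$. If $\tau$ is continuous then $A$ is the closed unit ball.
\end{lemma}
\begin{proof}
The map $h$ is injective by (B3), and it preserves $0$ and $m$ by (B1). Let $\hat A$ be the union of the chain $A\xrightarrow{h}A\xrightarrow{h}\cdots$. Write $2^na$ for the element $a$ of the $n$-th copy, so that $2^na=2^{n+1}ha$, and put
$$
2^na+2^nb=2^{n+1}m(a,b).
$$
This addition is well defined and commutative. It is associative because $m(m(a,b),m(c,0))$ is symmetric in $a,b,c$. It has the zero $0$, and inverses by (B2). Since $2^na+2^na=2^{n+1}a$, multiplication by $2$ is bijective. So $\hat A$ is a module over the dyadic rationals.

Let $\|u\|$ be the infimum of the numbers $j2^{-n}$, $n\in\mathbb Z$, such that $2^nu$ is a sum of $j$ elements of $A$. This function is subadditive and symmetric, and $\|2u\|=2\|u\|$. For $0\leq j\leq2^n$ we have $2^n\|u\|\leq\|ju\|+(2^n-j)\|u\|$, so $\|ju\|=j\|u\|$. Thus we get a seminorm. It is at most $1$ on $A$. If $\|u\|<1$, then $u$ is an average of $2^n$ elements of $A$ for some $n$, so $u\in A$.

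Let $\|u\|=0$. Then all $2^nu$ lie in $A$. Put $s=\delta(u,2u,4u,\dots)$ and $s'=\delta(2u,4u,\dots)$. By (D2), $s=s'/2$, and by (D1), $s=u/2+s'/2$. Hence $u=0$.

By (D1), $\delta(a_0,a_1,\dots)-\sum_{n<N}2^{-n-1}a_n$ lies in $2^{-N}A$. This gives the formula for $\delta$. It also shows that $\sum u_n$ converges whenever $\|u_n\|<2^{-n-1}$ for all $n$. So $\hat A$ is complete, and it is a real Banach space by continuity.

A map as in the statement extends uniquely to an additive map. The extension is contractive by the definition of the norm, hence linear. Finally, if $\tau$ is continuous and $\|u\|\leq1$, then $u=\lim_{t\uparrow1}\tau(tu/2)=\tau(u/2)\in A$.
\end{proof}

\begin{obs}\label{bracket}
Let $v$ be a dyadic linear combination of terms. For a large enough $r$, the combination $2^{-r}v$ is given by a term $t$, namely an iterated midpoint of zeros and of the given terms with signs. So every dyadic linear identity between terms is an equation of the form $t=0$. We put
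$$
[v]=\tau^r(t).
$$
This is a term, and it agrees with $v$ whenever the value of $v$ lies in $A$. Hence the identity $[v]=v$ says that $v$ takes values in $A$. We denote this equation by $\In(v)$.
\end{obs}

We say that a ball theory with $\Omega\subseteq\Sigma$ \textit{presents} a variety $\ck$ if there is an equivalence $\ck\to\Alg(\Sigma,E)$ which sends algebras and homomorphisms to their restrictions to unit balls, and which gives $0,-,m,\delta$ and the symbols of $\Omega$ their usual meaning. All symbols of $\Sigma$ then denote operations of $\ck$.

\begin{propo}\label{equational}
Let $\tau$ be a doubling of $\ck$ and let $p_n$ be dyadic polynomials with $\|\tau-p_n\|\leq2^{-n}$ in $F1$. Then $\ck$ is presented by the signature $\Omega\cup\{0,-,m,\tau\}$ and the following equations:
\begin{enumerate}
\item[(a)] every symbol of $\Omega$ preserves $0$ and $m$ in each variable,
\item[(b)] $\In(2^n(\tau x-p_n(x)))$ for $n\in\N$, and
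\item[(c)] $\In(p)$ for every dyadic polynomial $p$ with $\|p\|_\ck<1$.
\end{enumerate}
If $\ck$ is definable with $k$ variables, {\rm(c)} can be restricted to polynomials in $x_1,\dots,x_k$.
\end{propo}
\begin{proof}
Unit balls of members of $\ck$ satisfy these equations. Conversely, let $A$ satisfy them. By (a) and \ref{ball}, $\hat A$ is a Banach $\Omega$-algebra. By (b), $\tau$ is the uniform limit of the $p_n$ on $A$. So it is continuous, and $A$ is the closed unit ball. By scaling and approximation of coefficients, (c) yields all laws of $\ck$ in the variables concerned. Thus $\hat A\in\ck$. Homomorphisms correspond by \ref{ball}.
\end{proof}

A doubling is not unique. We will need one that is not much more complicated than the laws.

\begin{lemma}\label{effective}
If $\ck$ is discrete, then $\tau$ and $(p_n)$ in \ref{equational} can be chosen so that the sequence $(p_n)$ is arithmetical in $L(\ck)$.
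\end{lemma}
\begin{proof}
Let $\varphi:F1\to F1$ send the generator $x$ to $x/2$. The doublings form the nonempty closed set $D=\{t\in UF1\mid\varphi t=x\}$. Fix $\tau_0\in D$. Call $p\in F1$ \textit{$\eta$-good} if $\|p\|<1+\eta$ and $\|\varphi p-x\|<\eta$.

Let $p$ be $\eta$-good, where $\eta\leq\frac12$. Since $\varphi$ has a dense image, \ref{discrete}(3) gives $s$ with $\|s\|\leq\eta$ and $\varphi s=\varphi p-x$. Put $u=p-s$ and $u'=u/(1+2\eta)$. Then $\varphi u=x$, $\|u'\|\leq1$ and $\|u-u'\|\leq2\eta$. So $\tau_0(u/2)\in D$ and $\tau_0(u'/2)=u'$, whence
$$
d(p,D)\leq3\eta+\|\tau_0(u/2)-\tau_0(u'/2)\|.
$$
The right side tends to $0$ with $\eta$, uniformly in $p$. On the other hand, every element of $D$ is a limit of $\eta$-good dyadic polynomials. Therefore, for every $p$,
$$
d(p,D)=\sup_{\eta>0}\ \inf\{\|p-p'\|\mid p'\text{ is an $\eta$-good dyadic polynomial}\}.
$$
On dyadic polynomials, this function is arithmetical in $L(\ck)$. Let $p_n$ be the first dyadic polynomial such that $d(p_n,D)<2^{-n-1}$ and, for $n>0$, $\|p_n-p_{n-1}\|<2^{-n}$. It exists by induction. The limit $\tau$ lies in $D$ and $\|\tau-p_n\|\leq2^{-n}$.
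\end{proof}

\section{Finite bases}
\begin{defi}
A discrete variety is \textit{finitely based} if it is presented by a finite ball theory.
\end{defi}

Two ball theories are \textit{equivalent over $\Sigma$} if both signatures contain $\Sigma$ and there is an isomorphism between their categories of algebras which keeps underlying sets and maps and the operations of $\Sigma$. Let (U) consist of $1\cdot x=x$ and the four equations saying that $\cdot$ preserves $0$ and $m$ in each variable.

In the next theorem, the remaining operations need not be linear, or even continuous. The last part of its proof adapts the well-known simulation of machines by iterated piecewise linear maps (see \cite{KCG}).

\begin{theo}\label{compress}
Let $(\Sigma,E)$ be a ball theory with $\Sigma$ finite, where $E$ consists of {\rm(U)} and of a hyperarithmetical set of equations in $\bar x=(x_1,\dots,x_k)$. Then it is equivalent over $\Sigma$ to a finite ball theory.
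\end{theo}
\begin{proof}
We may assume $k\geq1$. We change the theory four times, always keeping (U). Each time, the new operations will be given by terms (possibly containing $\delta$) in the old ones, and conversely. So homomorphisms do not change, and it suffices to compare algebras.

\smallskip
I. \textit{Tests.} Add a constant $\gamma$ and the equation $2\gamma-(\tau1)\cdot\gamma=1$, which will also be kept from now on. Let $\Sigma_1=\Sigma\cup\{\gamma\}$. In any algebra $A$, the map $\Lambda a=(\tau1)\cdot a$ extends to a linear contraction. So the equation has the unique solution $\gamma=\delta(1,\Lambda1,\Lambda^21,\dots)$. Define terms
$$
Zx=[2(x\cdot\gamma)-(\tau x)\cdot\gamma],\qquad Sx=\tau[x-Zx].
$$
Then $Z1=1$, $Z(hx)=0$, $S1=0$ and $S(hx)=x$. In particular, $Z0=S0=0$. Put $c_n=h^n1$ and $b_n(y)=Z(S^ny)$. We get
\begin{equation}\label{test}
b_n(c_n)=1,\qquad b_n(c_j)=0\quad\text{for }j\neq n.
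\end{equation}

\smallskip
II. \textit{Reduction to a recursively enumerable theory.} Let $u_0,u_1,\dots$ be a recursive list of the $\Sigma$-terms in $\bar x$. By \ref{bracket} and (H2), we can assume that the given equations are $u_n=0$ for $n\in H$, where $H$ is hyperarithmetical. Take the trees from (H1).

A \textit{position} is a triple $(n,s,s')$ with $s\in T_n$, $s'\in T'_n$ and $|s|-|s'|\in\{0,1\}$. A \textit{move} adds one entry to $s$ if $|s|=|s'|$, and to $s'$ otherwise. Number the positions recursively by $\N$, and write $j\prec i$ if a move leads from $i$ to $j$. This relation is recursive. It is well founded, since an infinite play would give branches of both trees. So we can define $\chi:\N\to\{0,1\}$ by
$$
\chi(i)=1\quad\text{iff}\quad\chi(j)=0\text{ for all }j\prec i.
$$
Let two players move alternately, the one who cannot move being the loser. Then $\chi(i)=1$ means that the player who is to move at $i$ loses. From the position $i(n)=(n,\emptyset,\emptyset)$, the player whose tree has an infinite branch wins by following it. Hence $\chi(i(n))=1$ iff $n\in H$.

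For every position $i$, add constants $e_i,f_i$ and a unary symbol $w_i$. Let $a_{ij}$ be the term $e_j$ if $j\prec i$, and $0$ otherwise. Let
$$
d_{ij}=[1-a_{i0}]\cdot\bigl([1-a_{i1}]\cdots([1-a_{i,j-1}]\cdot a_{ij})\cdots\bigr).
$$
For all $i,j,N$, impose
\begin{gather}
\In\Bigl(2^N\bigl(f_i-\textstyle\sum_{l<N}2^{-l-1}d_{il}\bigr)\Bigr),\label{e1}\\
w_i(0)=0,\qquad w_i(f_i)=1-e_i,\label{e2}\\
e_i\cdot w_i(x_1)=0,\qquad d_{ij}\cdot w_i(x_1)=d_{ij}\cdot\tau^{j+1}(x_1).\label{e3}
\end{gather}
We claim that these equations have exactly one solution in any algebra satisfying (U), namely:
\begin{itemize}
\item if $\chi(i)=1$, then $e_i=1$, $f_i=0$ and $w_i=0$;
\item if $\chi(i)=0$ and $j$ is the least number with $j\prec i$ and $\chi(j)=1$, then $e_i=0$, $f_i=c_{j+1}$ and $w_i=\tau^{j+1}$.
\end{itemize}
Uniqueness is proved by induction along $\prec$. In the first case all $d_{il}$ vanish. Then \eqref{e1} gives $f_i=0$, \eqref{e2} gives $e_i=1$ and \eqref{e3} gives $w_i=0$. In the second case $d_{ij}=1$ and $d_{il}=0$ for $l\neq j$. Then \eqref{e1} gives $f_i=c_{j+1}$, \eqref{e3} gives $w_i=\tau^{j+1}$ and \eqref{e2} gives $e_i=0$. The same values of $d_{il}$ show that the listed operations do form a solution.

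We can therefore replace the given equations by \eqref{e1}--\eqref{e3} and $e_{i(n)}\cdot u_n=0$ for all $n\in\N$. This set is recursively enumerable, but the signature has become infinite.

\smallskip
III. \textit{Reduction to a finite signature and bounded width.} Let $t_0,t_1,\dots$ be a recursive list of all terms in $\bar x$ of the enlarged signature. Write the equations obtained in II as $t_n=0$ for $n\in M$, where $M$ is recursively enumerable. In an algebra of that theory, define
\begin{equation}\label{V}
V(y,\bar x)=\delta\bigl(b_0(y)\cdot t_0(\bar x),\ b_1(y)\cdot t_1(\bar x),\ \dots\bigr).
\end{equation}
By \eqref{test}, $t_n$ agrees with the term $\hat t_n=\tau^{n+1}V(c_n,\bar x)$.

We pass to the finite signature $\Sigma_2=\Sigma_1\cup\{V\}$. Put $\hat\sigma=\sigma$ for $\sigma\in\Sigma_1$. A symbol $\sigma$ added in II has arity $r\leq1$. Find $l$ with $t_l=\sigma(x_1,\dots,x_r)$ and put $\hat\sigma(z_1,\dots,z_r)=\hat t_l(z_1,\dots,z_r,0,\dots,0)$. Define $\Sigma_2$-terms
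$$
\rho_0=V(y,\bar x),\qquad\rho_{n+1}=[2\rho_n-b_n(y)\cdot\hat t_n],
$$
and take the equations
\begin{align}
\hat t_n&=x_j&&\text{if }t_n=x_j,\label{v1}\\
\hat t_n&=\hat\sigma(\hat t_{n_1},\dots,\hat t_{n_r})&&\text{if }t_n=\sigma(t_{n_1},\dots,t_{n_r}),\label{v2}\\
\hat t_n&=0&&\text{if }n\in M,\label{v3}\\
\rho_n&=m(b_n(y)\cdot\hat t_n,\rho_{n+1})&&\text{for all }n.\label{v4}
\end{align}
The operation \eqref{V} satisfies them. For \eqref{v4}, note that by induction $\rho_n$ is the value of $\delta$ on the sequence in \eqref{V} with its first $n$ members deleted.

Conversely, assume \eqref{v1}--\eqref{v4} and interpret each $\sigma$ as $\hat\sigma$. By \eqref{v1}, \eqref{v2} and induction on terms, $t_n=\hat t_n$. So \eqref{v3} gives the equations of II. By \eqref{v4}, $V(y,\bar x)$ differs from $\sum_{n<N}2^{-n-1}b_n(y)\cdot t_n$ by $2^{-N}\rho_N$, which gives \eqref{V}. The two constructions are thus inverse to each other.

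A \textit{program of width $l$} is a finite sequence of assignments to registers $z_0,\dots,z_{l-1}$. An assignment has the form $z_i:=x$ for a variable $x$, or $z_i:=\sigma(z_{i_1},\dots,z_{i_r})$ with $\sigma\in\Sigma_2$, and no register is read before it is assigned. The program computes the term left in $z_0$.

The terms $c_n$, $b_n(y)$, $\hat t_n$ and $\hat\sigma$ are built from a bounded number of iterates of the fixed unary terms $h,S,\tau$ and a bounded number of other symbols. An iteration can reuse its registers, so these terms have programs of bounded width. The same holds for $\rho_n$, because $\rho_{n+1}$ is a fixed term applied to $\rho_n$, $b_n(y)$ and $\hat t_n$. Hence \eqref{v1}--\eqref{v4} can be written as $g_n=0$, $n\in\N$, where the $g_n$ are computed by a recursive sequence of programs of one width $l$.

\smallskip
IV. \textit{Reduction to two equations.} Let $\bar x$ now denote the $k+1$ variables of the terms $g_n$, and let $y$ be a new register. Concatenate the programs for $g_0,g_1,\dots$, inserting the assignment $y:=Sy$ after each of them. This gives a recursive infinite word over a finite alphabet.

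Counter machines compute all recursive functions \cite{Mi}. So there is a deterministic machine with finitely many states and counters, some of whose states are labelled by assignments, such that the labels met during its run from zero counters spell this word. One step of the machine depends only on the \textit{case}, which consists of the state and of the set of counters equal to zero. The step executes the label, if there is one, changes the state, and changes each counter by at most $1$, keeping it nonnegative.

We represent a configuration by a tuple $\bar R$ of elements of the algebra. It consists of $\bar x$, $y$, $z_0,\dots,z_{l-1}$ and two further groups of entries. For each state $q$ there is an entry $R_q$, which is $1$ for the current state and $0$ for the others. For each counter there is an entry, which is $c_j$ when the counter has the value $j$. On such an entry $R$, the term $ZR$ tests for zero, $hR$ adds one and $\tau R$ subtracts one.

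For each case $\alpha$, let $\theta_\alpha$ be the product, with any bracketing, of $R_q$ for its state $q$, of $ZR$ for its zero counters and of $[1-ZR]$ for its other counters. On a represented configuration, $\theta_\alpha$ is $1$ for the actual case and $0$ for all others. For each entry $R$, let $R^\alpha$ be the term giving its next value in the case $\alpha$. Define the tuple of terms $\nxt(\bar R)$ and the term $\out(\bar R)$ by
$$
\nxt_R=\Bigl[\sum_\alpha\theta_\alpha\cdot R^\alpha\Bigr],\qquad
\out=\Bigl[\sum_qR_q\cdot(Zy\cdot z_0)\Bigr],
$$
where $q$ runs over the states labelled by $y:=Sy$. Then $\nxt$ performs one step on every represented configuration. Let $\init(y,\bar x)$ represent the initial configuration, with all $z_i=0$. Add a symbol $G$ and replace the equations $g_n=0$ by
\begin{gather}
G(\bar R)=m\bigl(\out(\bar R),G(\nxt(\bar R))\bigr),\label{g1}\\
G(\init(y,\bar x))=0.\label{g2}
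\end{gather}
In \eqref{g1} the entries of $\bar R$ are arbitrary variables. Since the algebra is bounded, this equation has the unique solution
$$
G(\bar R)=\delta\bigl(\out(\bar R),\ \out(\nxt\bar R),\ \out(\nxt^2\bar R),\ \dots\bigr).
$$
Let $s_0<s_1<\cdots$ be the times at which $y:=Sy$ is executed. At time $s_n$, before the execution, the register $y$ contains $S^ny$ and $z_0$ contains $g_n(\bar x)$. At all other times $\out$ vanishes. Hence
$$
G(\init(y,\bar x))=\sum_n2^{-s_n-1}\,b_n(y)\cdot g_n(\bar x).
$$
If all $g_n$ vanish, \eqref{g2} holds. Conversely, \eqref{g2} with $y=c_n$ gives $g_n=0$ by \eqref{test}. The resulting theory is finite.
\end{proof}

\begin{theo}\label{main}
A unital discrete variety $\ck$ is finitely based if and only if it is definable with $k$ variables for some $k$ and $L(\ck)$ is hyperarithmetical.
\end{theo}
\begin{proof}
I. Sufficiency. Take the presentation from \ref{equational}, with $(p_n)$ as in \ref{effective} and with (c) restricted to $k$ variables. Its equations have a bounded number of variables, and they form a hyperarithmetical set by (H2). They imply (U). So \ref{compress} applies.

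\smallskip
II. Necessity of the first condition. Let a finite theory $(\Sigma,E)$ present $\ck$. Let $k$ bound the arities in $\Sigma$ and the numbers of variables in $E$. Let $\ck'\supseteq\ck$ be the variety defined by the laws of $\ck$ in $k$ variables. It has the same free algebras on at most $k$ generators as $\ck$. So the symbols of $\Sigma$ denote operations of $\ck'$.

Let $B\in\ck'$. Every $k$-tuple in $UB$ is the image of the generators under a homomorphism $Fk\to B$, and $E$ and (B3) hold in $UFk$. So they hold in $UB$. Thus $UB$ is isomorphic, as a $\Sigma$-algebra, to the unit ball of a member of $\ck$. By \ref{ball}, $B$ is isomorphic to this member. Hence $\ck'=\ck$.

\smallskip
III. Necessity of the second condition. Let $W$ be the rational vector space whose basis is the set of $\Sigma$-terms in $x_1,x_2,\dots$. It contains the rational polynomials, and $\|v\|_\ck$ makes sense for all $v\in W$. For $\mu:\N\to\N$, let $Q_\mu$ be the set of seminorms $\nu$ on $W$ such that, for all terms $s,t,s_i,t_i$,
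\begin{enumerate}
\item[(i)] $\nu(t)\leq1$, and $\nu$ vanishes on the term $0$, on the sum of the terms $t$ and $-t$, and on $s+t-2m(s,t)$;
\item[(ii)] $\nu(s-t)=0$ if $s=t$ is a substitution instance of (B3) or of an equation from $E$;
\item[(iii)] for $\sigma\in\Sigma$ and $j\in\N$, if $\nu(s_i-t_i)<2^{-\mu(j)}$ for all $i$, then $\nu(\sigma(\bar s)-\sigma(\bar t))\leq2^{-j}$.
\end{enumerate}
These conditions are closed, so $Q_\mu$ is a closed subset of a product of compact intervals indexed by $W$.

We claim that $\nu(v)\leq\|v\|_\ck$ for every $\mu$ and $\nu\in Q_\mu$. Let $\hat W$ be the separated completion of $(W,\nu)$ and let $A$ be the closure of the set of terms in it. By (i), $A$ is a closed convex symmetric subset of the unit ball, so the series $\delta$ is defined on it. By (iii), the operations of $\Sigma$ extend continuously to $A$. By (i) and (ii), $A$ is an algebra of $(\Sigma,E)$. So $A\cong UB$ for some $B\in\ck$. By \ref{ball}, the inclusion of $A$ extends to a linear contraction $B\to\hat W$. It sends the value of $v$ at the elements $x_1,x_2,\dots$ of $A$ to the class of $v$. This proves the claim.

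Call $\mu$ a \textit{modulus} if, in all unit balls of members of $\ck$, the inequalities $\|a_i-b_i\|<2^{-\mu(j)}$ imply $\|\sigma(\bar a)-\sigma(\bar b)\|\leq2^{-j}$ for all $\sigma\in\Sigma$. A modulus exists, because $\Sigma$ is a finite set of operations of $\ck$. For a modulus $\mu$, every seminorm $v\mapsto\|v(\bar a)\|$ coming from a member of $\ck$ lies in $Q_\mu$. Therefore
\begin{equation}\label{max}
\|v\|_\ck=\max\{\nu(v)\mid\nu\in Q_\mu\}.
\end{equation}
Together with the claim, this shows that $\|v\|_\ck\leq q$ iff $\nu(v)\leq q$ for all functions $\mu$ and all $\nu\in Q_\mu$. So this relation between $v$ and $q\in\mathbb Q$ is $\Pi^1_1$.

Let $P(j,l)$ say that, with $\eta=2^{-l}$,
$$
\bigl\|\sigma(\bar x)-\sigma((1-\eta)\bar x+\eta\bar z)\bigr\|_\ck\leq2^{-j-1}\quad\text{for all }\sigma\in\Sigma,
$$
where the convex combinations are written as iterated midpoints. The relation $P$ is $\Pi^1_1$. By uniform continuity, for every $j$ it holds for some $l$. So (H3) gives a hyperarithmetical $\mu$ with $P(j,\mu(j))$ for all $j$.

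This $\mu$ is a modulus. Indeed, let $\|a_i-b_i\|<\eta=2^{-\mu(j)}$. Then $z_i=(1-\eta)(b_i-a_i)/\eta$ lies in the unit ball, and $(1-\eta)\bar a+\eta\bar z=(1-\eta)\bar b$. So both $\sigma(\bar a)$ and $\sigma(\bar b)$ are within $2^{-j-1}$ of $\sigma((1-\eta)\bar b)$.

By \eqref{max} and compactness, $\|v\|_\ck<q$ iff finitely many of the conditions defining $Q_\mu$, including the seminorm axioms, are inconsistent with $\nu(v)\geq q$. Each condition is a Boolean combination of rational linear inequalities in finitely many values of $\nu$. So the inconsistency of a finite set of them is decidable. Thus $L(\ck)$ is recursively enumerable in $\mu$, and it is hyperarithmetical by (H2).
\end{proof}

In practice, classes of Banach algebras are given by conditions like the $C^*$-identity rather than by laws. A \textit{norm inequality} is a condition
$$
\Phi(\|p_1\|,\dots,\|p_r\|)\geq0,
$$
required for all arguments from the unit ball. Here the $p_i$ are rational polynomials and $\Phi$ is an ordinary polynomial over $\mathbb Q$.

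\begin{lemma}\label{re}
If a variety $\ck$ is defined by a set $I$ of norm inequalities, then $L(\ck)$ is recursively enumerable in $I$.
\end{lemma}
\begin{proof}
Consider the seminorms $\nu$ on rational polynomials such that $\nu(x_i)\leq1$, $\nu(\omega(\bar p))\leq\prod_i\nu(p_i)$ for $\omega\in\Omega$, and every inequality from $I$ holds after any substitution of polynomials of seminorm $<1$. By passing to the completion, one sees that these are exactly the seminorms $p\mapsto\|p(\bar a)\|$ with $\bar a$ in the unit ball of a member of $\ck$. The conditions are closed. By compactness, $\|p\|_\ck<q$ iff finitely many of them are inconsistent with $\nu(p)\geq q$. For each finite set this is decidable, by Tarski's decision procedure for the real field.
\end{proof}

\begin{coro}\label{criterion}
Let $\ck$ be a class of Banach $\Omega$-algebras with $1\cdot x=x$, defined by a hyperarithmetical set of norm inequalities in $x_1,\dots,x_k$. Assume that $\ck$ is closed under products and under quotients by closed ideals. Assume also that some sequence of polynomials converges, uniformly on the unit balls of members of $\ck$, to a map $\tau$ with $\|\tau x\|\leq1$ and $\tau(x/2)=x$. Then $\ck$ is a finitely based discrete variety.
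\end{coro}
\begin{proof}
We may assume $k\geq1$. Let $\ck'$ be the variety defined by the laws in $k$ variables that hold in $\ck$. Then $\tau$ is a doubling of $\ck'$. The free algebra $Fk$ of $\ck'$ is a closed subalgebra of a product of members of $\ck$, so it lies in $\ck$. By \ref{iso}, any $k$ elements of the unit ball of $B\in\ck'$ generate a closed subalgebra isomorphic to a quotient of $Fk$. So they satisfy the inequalities, and $\ck'=\ck$. Now apply \ref{re} and \ref{main}.
\end{proof}

\begin{exams}
(1) A JB-algebra is a real Jordan Banach algebra with $\|x^2\|=\|x\|^2$ and $\|x^2\|\leq\|x^2+y^2\|$. Unital JB-algebras are closed under products and quotients, and they have a continuous functional calculus (see \cite[Chapter 3]{HS}). The function $\max(-1,\min(2t,1))$ gives a doubling. By \ref{criterion}, they are finitely based.

(2) Let $\Gamma$ be a finitely generated group. Let $\ck_\Gamma$ consist of the unital $C^*$-algebras with an action of $\Gamma$, the generators and their inverses being unary symbols. Then \textit{$\ck_\Gamma$ is finitely based iff the word problem of $\Gamma$ is hyperarithmetical.}

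Indeed, $\ck_\Gamma$ is defined by a set of norm inequalities in three variables which is recursive in the word problem. It is closed under products and quotients, and it has the doubling from \ref{cstar}. So it is always a discrete variety, by the proof of \ref{criterion}, and that corollary gives sufficiency. Conversely, the translation action on $\ell^\infty(\Gamma)$ shows that $g=1$ in $\Gamma$ iff $\|gx-x\|_{\ck_\Gamma}<1$. So necessity follows from \ref{main}. The same argument applies to commutative algebras, that is, to the dual of the category of compact Hausdorff $\Gamma$-spaces.

Every Turing degree contains the word problem of a finitely generated group. Hence some $\ck_\Gamma$ are not finitely based. Taking the degree of true arithmetic, we also get a finite ball theory whose finitary consequences do not form an arithmetical set.

(3) The bound on variables is not automatic either. Add to the signature of unital JB-algebras a constant $c$ and a unary symbol $\pi$. Let $\Delta_n$ be the determinant of the matrix $(\pi x_i\cdot\pi x_j)_{1\leq i,j\leq n+1}$, with any bracketing. Let $\ck$ be given by the JB-axioms and the laws $\|c\cdot\Delta_n\|\leq2^{-n-1}$ for $n\in\N$. It is a unital discrete variety, and $L(\ck)$ is recursively enumerable by \ref{re}.

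Consider the spin factor $J_k=\R\oplus\R^k$, with
$$
(s,u)\cdot(t,v)=(st+\langle u,v\rangle,\ sv+tu),\qquad\|(s,u)\|=|s|+|u|,
$$
and let $\pi$ be the projection onto $\R^k$. Here $\Delta_n$ is a Gram determinant. On the unit ball it vanishes if $k\leq n$, and it has maximum $1$ if $k>n$. So $J_k$ with $c=2^{-k}$ lies in $\ck$, while $J_{k+1}$ with $c=2^{-k}$ does not. Any $k$ elements of the latter lie in a copy of the former. Thus $\ck$ is not definable with $k$ variables for any $k$, and it is not finitely based.
\end{exams}

\begin{rem}
The unit is needed in our proof of \ref{compress}, but not in \ref{discrete}, \ref{equational} or the necessity part of \ref{main}. We do not know whether the sufficiency part holds without it.
\end{rem}

\end{document}
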